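\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tO}{\widetilde O}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\title{Sharp asymptotics of the double free boundary problem for a defaultable corporate bond, for every credit discount rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A defaultable corporate bond with two credit ratings is priced by an obstacle problem whose leading coefficient jumps on a level set of the solution. Dong, Liang and Brauner proved convergence to a traveling wave, without a rate, when the credit discount rate $\delta$ lies strictly between $\sigma_H^2/2$ and $\sigma_L^2/2$. We remove this restriction and find the exact rate in all cases. For every $\delta>0$ the problem is well posed, the default boundary is convex, and the solution converges to an explicit wave. If $\delta>\sigma_H^2/2$, the error is asymptotic to a positive multiple of $t^{-\theta}e^{-\lambda_0t}$, where $\theta\in\{0,\frac12,\frac32\}$ and $\lambda_0$ are explicitly determined. If $\delta\le\sigma_H^2/2$, both free boundaries go to $-\infty$. We expand their positions up to $o(t^{-1/2})$ and show that the profile converges at the exact order $1/t$.

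\medskip\noindent
\emph{Keywords:} Free boundary problem; Credit rating migration; Traveling wave; Rate of convergence; Logarithmic correction
\end{abstract}

\section{Introduction}

The holder of a corporate bond faces two kinds of credit event: the issuer may default, and its rating may change. In structural models, which go back to Merton \cite{M} and to Black and Cox \cite{BC}, such events are triggered by the value of the firm. Hu, Liang and Wu \cite{HLW} let the rating depend on the ratio of debt to firm value. Since the debt is the unknown bond price, the migration threshold becomes a free boundary, across which the volatility jumps from $\sigma_H$ to $\sigma_L>\sigma_H$. Liang, Wu and Hu \cite{LWH} found an asymptotic traveling wave for this problem. Fu, Chen and Liang \cite{FCL} described the location and the asymptotic line of the migration boundary. Brauner, Dong, Liang and Lorenzi \cite{BDLL} proved that the wave is stable under small perturbations in an exponentially weighted space. These works involve one free boundary.

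Dong, Liang and Brauner \cite{DLB} made default depend on the same ratio, which produces a second free boundary, of obstacle type. They assumed that the credit discount rate satisfies
\begin{equation}\label{old}
\tfrac12\sigma_H^2<\delta<\tfrac12\sigma_L^2,
\end{equation}
and proved existence, uniqueness under a concavity condition, and smoothness of the two boundaries. They also showed that the solution converges uniformly to a traveling wave as the time to maturity $t$ tends to infinity \cite[Theorem 6.1]{DLB}. Their proof is by monotonicity and compactness, and it gives no rate. We know of no later improvement for the problem with two boundaries.

In this paper we treat all values of the parameters. For every $\delta>0$ there is a unique solution, with no concavity condition imposed, and its default boundary $\kappa(t)$ is convex. There are three regimes at large times.
\begin{itemize}
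\item If $\delta>\sigma_H^2/2$, the solution and both boundaries converge, with errors asymptotic to positive multiples of $t^{-\theta}e^{-\lambda_0t}$ (Theorem \ref{thmA}). The exponent $\theta$ is $\frac32$, $\frac12$ or $0$ according as the rating threshold $\gamma$ is above, at, or below an explicit value $\gamma_c$. The last two cases occur only when $\delta>\sigma_H\sigma_L/2$.
\item If $\delta=\sigma_H^2/2$, then $\kappa(t)=-\frac12\log t+O(1)$. We compute the constant term and the term of order $t^{-1/2}$ (Theorem \ref{thmB}).
\item If $\delta<\sigma_H^2/2$, the solution converges to a wave with a different speed. The boundaries have a linear term, a logarithmic term and a term of order $t^{-1/2}$, all with explicit coefficients (Theorem \ref{thmB}).
\end{itemize}
Thus the upper bound in \eqref{old} is not needed, and the lower bound is exactly the condition for the boundaries to stay bounded.

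Each regime has an analogue with constant volatility, from which we have taken ideas. For the American put, convexity of the exercise boundary was proved by Ekstr\"om \cite{E}. The law $t^{-3/2}e^{-\lambda t}$ far from expiry was obtained by Hedenmalm \cite{H} through analytic continuation of a Laplace transform; see also \cite{CCC}. We follow this strategy in the first regime, where the second boundary can in addition create a resonance or an eigenvalue. The other two regimes are of Fisher--KPP type. The comparison of steepness goes back to \cite{KPP} and the logarithmic correction to Bramson \cite{B}. The $t^{-1/2}$ correction was predicted in \cite{EvS} and proved for the Fisher--KPP equation in \cite{NRR}. For $\sigma_H=\sigma_L$ our equation reduces to a free boundary problem whose front expansion was derived non-rigorously by Berestycki, Brunet and Derrida \cite{BBD}, from an exact relation between the boundary and the initial datum. For that problem, existence is proved in \cite{BBP}, and convergence and Bramson-type asymptotics are proved by Berestycki, Penington and Tough \cite{BPT}. Our identity \eqref{volterra} is a counterpart of the relation of \cite{BBD} in the time variable. What allows us to handle the jump of the volatility is Proposition \ref{control}, which bounds the distance from the wave by the speed of the default boundary alone.

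Section 2 recalls the model and rewrites it in divergence form. The wave and its linearization are studied in Section 3, and an approximating problem in Section 4. Section 5 contains well-posedness and the properties of the free boundaries. The two asymptotic theorems are proved in Section 6.

\section{The Model}

Throughout, $0<\sigma_H<\sigma_L$, $0<\gamma<1$ and $\delta>0$. We write
\[
a_J=\tfrac12\sigma_J^2,\qquad c_J=\delta/a_J\quad(J=H,L),\qquad a(v)=a_H\one_{\{v<\gamma\}}+a_L\one_{\{v\ge\gamma\}}.
\]
Let $S$ be the value of the firm, $r$ the interest rate and $t$ the time to maturity. Put $\xi=\log S+(r-\delta)t$, and write the price of a bond of face value one as $Se^{-\delta t}v(\xi,t)$. The rating is high when $v<\gamma$, and default occurs when $v=1$. The pricing problem of \cite[Section 2]{DLB} is
\begin{equation}\label{VI}
\min\{-v_t+a(v)(v_{\xi\xi}+v_\xi)+\delta(v_\xi+v),\ 1-v\}=0,
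\end{equation}
with $v(\xi,0)=v_0(\xi):=\min\{1,e^{-\xi}\}$. The default boundary and the transit boundary are
\[
\kappa(t)=\inf\{\xi: v(\xi,t)<1\},\qquad \eta(t)=\inf\{\xi: v(\xi,t)<\gamma\}.
\]

By a \emph{solution} of \eqref{VI} we mean a continuous function on $\R\times[0,\infty)$ that is bounded on each strip $\R\times[0,T]$, belongs to $W^{2,1}_{2,\rm loc}(\R\times(0,\infty))$, and satisfies \eqref{VI} almost everywhere. The solution of \cite{DLB} is in this class. Derivatives vanish a.e.\ on level sets, so \eqref{VI} is equivalent to $v\le1$ together with
\begin{equation}\label{nondiv}
v_t=a(v)(v_{\xi\xi}+v_\xi)+\delta v_\xi+\delta v\one_{\{v<1\}}.
\end{equation}
Dividing by $a(v)$ gives
\begin{equation}\label{div}
b(v)_t=v_{\xi\xi}+v_\xi+\delta\, b(v)_\xi+\delta\, b(v)-q(v),
\end{equation}
where
\[
b(v)=\int_0^v\frac{dz}{a(z)},\qquad q(v)=\gamma(c_H-c_L)\one_{\{v\ge\gamma\}}+c_L\one_{\{v=1\}}.
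\]
Both free boundaries appear as jumps of $q$, and $q$ is nondecreasing on $(-\infty,1]$. Below, $c$ and $C$ denote positive constants independent of $t$.

\section{Traveling Wave Solution}

\subsection{The profile}
Set
\[
\mu=\min\{1,\sqrt{c_H}\},\qquad \bar\mu=c_H/\mu\ge\mu,\qquad s^*=-\big(\sqrt{a_H}-\sqrt\delta\big)_+^2 .
\]
Then $a_Hz^2-(a_H+\delta+s^*)z+\delta=a_H(z-\mu)(z-\bar\mu)$.

\begin{proposition}\label{wave}
There are $K\in C^{1,1}(\R)$ and $\ell>0$ such that $K=1$ on $(-\infty,0]$, $K(\ell)=\gamma$, and
\begin{equation}\label{ode}
a(K)(K''+K')+(\delta+s^*)K'+\delta K=0\qquad(x>0,\ x\neq\ell).
\end{equation}
On $(0,\infty)$ we have $K>0$, $K'<0$ and $P:=K'+\mu K>0$. Moreover
\begin{equation}\label{tail}
(e^{\mu x}K)'=e^{\mu\ell}P(\ell)\,e^{-(\bar\mu-\mu)(x-\ell)}\qquad(x\ge\ell).
\end{equation}
If $\delta\ge a_H$, then
\begin{equation}\label{explicit}
P(x)=e^{-c_Lx},\qquad -K'(x)=c_Le^{-c_Lx}\int_0^xe^{(c_L-1)y}dy\qquad(0\le x\le\ell).
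\end{equation}
\end{proposition}

\begin{proof}
Solve \eqref{ode} with $a=a_L$, $K(0)=1$ and $K'(0)=0$. Since $a_L+\delta+s^*>0$, this solution tends to $0$, so it reaches $\gamma$ at a first point $\ell$. Continue it in a $C^1$ way with $a=a_H$. On both intervals,
\[
aP'+\big(a(1-\mu)+\delta+s^*\big)P=(a-a_H)\mu(1-\mu)K,\qquad P(0)=\mu .
\]
Hence $P>0$ as long as $K>0$, which forces $K\ge e^{-\mu x}$ on $(0,\infty)$. Then $aK''+(a+\delta+s^*)K'<0$, so $K'<0$. The equation for $P$ also gives \eqref{tail} and, when $\mu=1$, \eqref{explicit}.
\end{proof}

Every translate of $K(\xi-s^*t)$ is a solution of \eqref{VI}. If $\delta>a_H$, then $s^*=0$, and we put
\[
\eta^*=-\log\Big(\gamma+\frac{e^{-c_L\ell}}{c_H-1}\Big),\qquad \kappa^*=\eta^*-\ell .
\]
By \eqref{tail} and \eqref{explicit},
\begin{equation}\label{below}
0<e^{-\kappa^*-x}-K(x)\le Ce^{-c_Hx}\qquad(x\ge0).
\end{equation}
Under \eqref{old}, $K(\xi-\kappa^*)$ is the wave of \cite[Theorem 3.1]{DLB}.

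\subsection{The linearized problem}\label{lin}
In this subsection $\delta>a_H$. Let $\lambda_J=(\delta-a_J)^2/(4a_J)$. Let $a_*,c_*,\lambda_*$ be the step functions equal to $a_L,c_L,\lambda_L$ on $(0,\ell)$ and to $a_H,c_H,\lambda_H$ on $(\ell,\infty)$. The adjoint of the linearization at $K$ will turn out to be
\begin{equation}\label{adj}
\mathcal A\varphi:=a_*(\varphi''-\varphi')+\delta(\varphi-\varphi')=-\lambda\varphi,\qquad [\varphi']_\ell=\alpha\varphi(\ell),\qquad \alpha=\frac{\gamma(c_H-c_L)}{|K'(\ell)|}.
\end{equation}
Here $\varphi$ is continuous and $[\,\cdot\,]_x$ denotes the jump at $x$. Put $\omega(x)=\exp\big(\frac12\int_0^x(1+c_*)\big)$. The substitution $\varphi=\omega y$ turns \eqref{adj} into
\begin{equation}\label{schr}
-a_*y''+\lambda_*y=\lambda y,\qquad [y']_\ell=\beta y(\ell),
\end{equation}
where, by \eqref{explicit},
\[
\beta=\alpha-\frac{c_H-c_L}2=(c_H-c_L)\Big(\frac12+\frac1{c_L\int_0^\ell e^{(c_L-1)x}dx}\Big)>0 .
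\]
Let $\nu(\lambda)^2=(\lambda-\lambda_L)/a_L$ and $\lambda_D=\lambda_L+a_L\pi^2/\ell^2$. The function $\mathcal T(\lambda)=\nu\cot(\nu\ell)$ is real and decreasing on $(-\infty,\lambda_D)$. It is positive for $\lambda\le\lambda_L$ and tends to $-\infty$ at $\lambda_D$.

We have $\lambda_H>\lambda_L$ exactly when $\delta>\sigma_H\sigma_L/2$. If $\delta\le\sigma_H\sigma_L/2$, put $\gamma_c=0$. Otherwise let $\nu_H=\nu(\lambda_H)>0$, and define $\gamma_c\in(0,1)$ as the value of $\gamma$ for which
\begin{equation}\label{gc}
\nu_H\ell+\arctan(\nu_H/\beta)=\pi .
\end{equation}
This value is unique. Indeed, $\gamma\mapsto\ell$ is a decreasing bijection of $(0,1)$ onto $(0,\infty)$, and the left side of \eqref{gc} increases with $\ell$ from $0$ to $\infty$.

If $\gamma\ge\gamma_c$, then $\lambda_H<\lambda_D$ and $\mathcal T(\lambda_H)+\beta\ge0$, with equality only for $\gamma=\gamma_c$. If $\gamma<\gamma_c$, the equation
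\[
\mathcal T(\lambda)+\beta+\sqrt{(\lambda_H-\lambda)/a_H}=0
\]
has a unique root $\lambda_1$ in $(\lambda_L,\min\{\lambda_H,\lambda_D\})$. Define
\begin{equation}\label{rates}
(\lambda_0,\theta)=\begin{cases}(\lambda_H,\frac32),&\gamma>\gamma_c,\\ (\lambda_H,\frac12),&\gamma=\gamma_c,\\ (\lambda_1,0),&\gamma<\gamma_c.\end{cases}
\end{equation}
In every case $0<\lambda_0<\lambda_D$.

Write $\lambda=\lambda_H-a_Hk^2$ with $k\in\mathbb C$, and let $k_0\ge0$ correspond to $\lambda_0$. Let $\varphi_k$ be the solution of \eqref{adj} that equals $\omega(x)e^{-k(x-\ell)}$ for $x\ge\ell$. It is entire in $k$, and
\begin{equation}\label{D}
D(k):=\varphi_k(0)=\cos\nu\ell+(\beta+k)\frac{\sin\nu\ell}{\nu}.
\end{equation}
Let $\psi$ solve \eqref{adj} with $\lambda=\lambda_0$, $\psi(0)=0$ and $\psi'(0)=1$.

\begin{lemma}\label{spec}
\begin{enumerate}
\item[(i)] $0<\psi\le C(1+x)\omega$ on $(0,\infty)$. For real $k>k_0$, $\varphi_k>0$ on $[0,\infty)$.
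\item[(ii)] $D(k)\ne0$ if $\re k>0$, $\re\lambda\le\lambda_0$ and $\lambda\ne\lambda_0$.
\item[(iii)] If $\gamma\le\gamma_c$, then $k_0$ is a simple zero of $D$, and $\varphi_{k_0}$ is a positive multiple of $\psi$.
\item[(iv)] If $\gamma>\gamma_c$, then $D(0)>0$, and $D'(0)\varphi_0-D(0)\,\partial_k\varphi_k|_{k=0}$ is a positive multiple of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $(0,\ell]$, $y=\psi/\omega=\sin(\nu x)/\nu$ is positive, and $y'(\ell+)/y(\ell)=\mathcal T(\lambda_0)+\beta$. This ratio equals $-k_0$ if $\gamma\le\gamma_c$. If $\gamma>\gamma_c$, it is positive and $y$ is affine beyond $\ell$. This gives the bounds on $\psi$ and the second part of (iii).

For real $\lambda<\lambda_D$ we have $D=\nu^{-1}\sin(\nu\ell)(\mathcal T+\beta+k)$. The factor $\nu^{-1}\sin(\nu\ell)$ is positive, and the last factor has derivative at least $1$ in $k\ge0$. So $D(k)>0$ for $k>k_0$, and the statements on $D$ in (iii) and (iv) hold. For $\lambda<\lambda_D$, a solution of \eqref{schr} that is positive at $0$ and at $\ell$ is positive in between. This completes (i).

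If $D(k)=0$ and $\re k>0$, multiplying \eqref{schr} by $\bar y/a_*$ and integrating shows that $\lambda$ is real. Thus (ii) follows from (i). Finally, $d\lambda/dk=0$ at $k=0$, so the function in (iv) solves \eqref{adj} with $\lambda=\lambda_H$. It vanishes at $0$ and equals $\omega\,(D'(0)+D(0)(x-\ell))$ for $x\ge\ell$, which is eventually positive.
\end{proof}

\section{Penalized and Regularized Cauchy Problem}

We smooth the coefficient and the initial datum as in \cite{DLB}, and use the power penalization of \cite{BBD,BBP}. For large $n$, let $a_n$ be smooth, take values in $[a_H,a_L]$, and equal $a$ outside $(\gamma-\frac1n,\gamma)$. Let $\chi_n$ be the mollification of $\min\{1,y\}$ by an even nonnegative kernel supported in $(-\frac1n,\frac1n)$. With $F_n(v)=v-v^n$, consider
\begin{equation}\label{pen}
v_t=a_n(v)(v_{\xi\xi}+v_\xi)+\delta v_\xi+\delta F_n(v),\qquad v(\xi,0)=\chi_n(e^{-\xi}).
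\end{equation}
The constants $0$ and $1$ solve this equation. By the classical theory \cite[Chapter V, Theorem 8.1]{LSU} and Schauder estimates, \eqref{pen} has a smooth solution $v_n$ with values in $[0,1]$, whose derivatives are bounded on each strip.

\begin{lemma}\label{est}
The function $v=v_n$ satisfies
\begin{equation}\label{shape}
0\le v\le v_0,\qquad -v\le v_\xi\le0,\qquad v_{\xi\xi}+v_\xi\le0 .
\end{equation}
The sequence $(v_n)$ is bounded in $W^{2,1}_2((-X,X)\times(0,T))$ for all $X,T>0$.
\end{lemma}

\begin{proof}
Since $F_n(v)\le v$, comparison with $e^{-\xi}$ gives $v\le v_0$. Comparison with translates gives $v_\xi\le0$. The function $z=v_{\xi\xi}+v_\xi$ satisfies
\[
z_t=(\partial_\xi^2+\partial_\xi)(a_n(v)z)+\delta z_\xi+\delta F_n'(v)z+\delta F_n''(v)v_\xi^2,\qquad z(\xi,0)=e^{-2\xi}\chi_n''(e^{-\xi}).
\]
As $F_n$ and $\chi_n$ are concave, the maximum principle gives $z\le0$. Hence $v+v_\xi$ is nonincreasing. If it were negative somewhere, $v_\xi$ would stay below a negative constant from that point on, contradicting $v\ge0$.

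Now $v_t=a_nv_{\xi\xi}+O(1)$ uniformly in $n$. Multiply by $-\rho^2v_{\xi\xi}$, where $\rho(\xi)$ is a cutoff, and integrate by parts:
\[
\frac12\frac d{dt}\int\rho^2v_\xi^2+a_H\int\rho^2v_{\xi\xi}^2\le C\int(\rho+|\rho'|)\rho\,(1+|v_{\xi\xi}|).
\]
This bounds $v_{\xi\xi}$, and hence $v_t$, locally in $L^2$.
\end{proof}

\section{Well-posedness and Free Boundaries}

\subsection{Existence and Uniqueness}
The next lemma is a localized form of Kato's inequality. It gives both the comparison principle and the crossing argument used below.

\begin{lemma}\label{comp}
Let $v_1,v_2$ be solutions of \eqref{VI} with arbitrary initial data, and let $T>0$. Every connected component of $\{v_1>v_2\}\cap(\R\times[0,T])$ meets $\{t=0\}$. In particular, $v_1\le v_2$ everywhere if this holds at $t=0$.
\end{lemma}

\begin{proof}
Suppose that a component $O$ does not meet $\{t=0\}$. Put $z=(v_1-v_2)\one_O$ and $B=(b(v_1)-b(v_2))\one_O$. These functions are continuous, vanish at $t=0$, and satisfy $0\le z\le a_LB$. They belong to $H^1_{\rm loc}(\R\times(0,T))$, with derivatives obtained by differentiating in $O$ and extending by zero.

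Subtract the two equations \eqref{div} and multiply by $\rho\,\zeta_\e(z)$, where $\rho\ge0$ is a test function and $\zeta_\e(z)=\min\{1,z/\e\}$. After an integration by parts, the terms $-\rho\zeta_\e'(z)z_\xi^2$ and $-\rho\zeta_\e(z)(q(v_1)-q(v_2))$ are nonpositive. Dropping them and letting $\e\to0$, we get
\[
B_t\le z_{\xi\xi}+z_\xi+\delta B_\xi+\delta B
\]
in the sense of distributions. Testing with $1/\cosh\xi$ gives $\frac d{dt}\int B/\cosh\xi\le C\int B/\cosh\xi$. So $B\equiv0$, a contradiction.
\end{proof}

\begin{theorem}\label{exist}
For every $\delta>0$, problem \eqref{VI} has exactly one solution $v$ with $v(\cdot,0)=v_0$. It satisfies \eqref{shape}, $v>0$ and $v_t\le0$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{comp}. By Lemma \ref{est}, a subsequence of $(v_n)$ converges locally uniformly, and weakly in $W^{2,1}_{2,\rm loc}$, to a function $v$ satisfying \eqref{shape}. Divide \eqref{pen} by $a_n(v_n)$ and pass to the limit. This gives
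\[
b(v)_t-v_{\xi\xi}-v_\xi-\delta\,b(v)_\xi=f,
\]
where $f$ is a weak-$*$ limit of $\delta F_n(v_n)/a_n(v_n)$. We have $f=\delta v/a(v)$ a.e.\ on $\{v<1,\ v\ne\gamma\}$, and $f\ge c_L\gamma$ a.e.\ on $\{v=\gamma\}$. The left side vanishes a.e.\ on level sets of $v$. So $\{v=\gamma\}$ is a null set and $f=0$ a.e.\ on $\{v=1\}$, which proves \eqref{div}.

Since $v(\cdot,\tau)\le v_0$, Lemma \ref{comp} gives $v(\cdot,t+\tau)\le v(\cdot,t)$. For $\xi>-\log\gamma$ the equation is linear with constant coefficients, so $v>0$ there by the strong maximum principle. Monotonicity in $\xi$ gives $v>0$ everywhere.
\end{proof}

\subsection{Properties of the free boundaries}
From now on $v$ is this solution. Both boundaries are nonincreasing, with $\kappa(0)=0$ and $\eta(0)=-\log\gamma$.

They are also finite. Put $p=v+v_\xi\in[0,1]$. Since $v_t\le0$, for a.e.\ $t$ we have $p_\xi\le-c_Lp$ a.e.\ on $\{v(\cdot,t)<1\}$. If this set were $\R$, the bounded function $p(\cdot,t)$ would vanish identically, and so would $v(\cdot,t)$. Hence $\kappa(t)>-\infty$ for a.e.\ $t$, and so for all $t$.

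By \eqref{shape}, $v(\cdot,t)$ is a concave function of $e^{-\xi}$, and therefore it is strictly decreasing on $(\kappa(t),\infty)$. We introduce
\[
V(x,t)=v(\kappa(t)+x,t),\qquad L(t)=\eta(t)-\kappa(t),\qquad d(t)=s^*t-\kappa(t).
\]

\begin{theorem}\label{convex}
$V(x,t)$ is nondecreasing in $t$, and $V\le K$. Consequently $L$ is nondecreasing and $L\le\ell$. The default boundary $\kappa$ is convex, and $d$ is concave and nondecreasing with $d(0)=0$.
\end{theorem}

\begin{proof}
Let $\tilde v$ be a solution such that $e^\xi\tilde v(\xi,0)$ is nondecreasing. We claim that
\begin{equation}\label{cross}
v(\xi_1,T)<\tilde v(\xi_1,T)\quad\Longrightarrow\quad v(\xi_2,T)\le\tilde v(\xi_2,T)\ \text{ for all }\xi_2>\xi_1 .
\end{equation}
This holds for $T=0$, because $v_0=1\ge\tilde v(\cdot,0)$ on $(-\infty,0]$ and $e^\xi v_0=1$ on $[0,\infty)$. Suppose that it fails for some $T>0$. By Lemma \ref{comp}, the strip $\R\times[0,T]$ contains a path in $\{v<\tilde v\}$ from $(\xi_1,T)$ to some $(\xi_1',0)$, and a path in $\{v>\tilde v\}$ from $(\xi_2,T)$ to some $(\xi_2',0)$. The case $T=0$ gives $\xi_2'<\xi_1'$. The two paths must then meet, which is absurd.

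Take for $\tilde v$ a spatial translate of $v(\xi,t+\tau)$ or of $K(\xi-s^*t)$, whose default boundary at time $T$ is at $\xi_1=\kappa(T)+\e$. Apply \eqref{cross} and let $\e\to0$. We obtain $V(\cdot,T)\le V(\cdot,T+\tau)$ and $V(\cdot,T)\le K$.

For $t_1<t_2$, apply the comparison principle to the solutions with initial data $V(\cdot,t_1)\le V(\cdot,t_2)\le K$. Their default boundaries remain ordered, so
\[
\kappa(t_1+\tau)-\kappa(t_1)\le\kappa(t_2+\tau)-\kappa(t_2)\le s^*\tau\qquad(\tau>0).
\]
Thus $d$ is nondecreasing, and $\kappa$ is midpoint convex. Being monotone, $\kappa$ is convex.
\end{proof}

We write $d'$ for the right derivative of $d$. Since $V_t=v_t+\kappa'v_\xi\ge0$, we have $\kappa'\le v_t\le0$ a.e. By \eqref{nondiv}, $v_{\xi\xi}$ is bounded on $\{t\ge t_0\}$ for each $t_0>0$. In particular $v_\xi$ is continuous for $t>0$, and $V_x(0,t)=0$.

\begin{proposition}\label{control}
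Let $Z=K-V$ and $X>\ell$. There is $C$ such that
\[
\|Z(\cdot,t)\|_{L^\infty(\R)}+\ell-L(t)+\|Z_x(\cdot,t)\|_{L^\infty(0,X)}\le Cd'(t)\qquad\text{for all }t\ge1,
\]
and $\|Z_{xx}(\cdot,t)\|_{L^1(0,X)}\le Cd'(t)$ for a.e.\ $t\ge1$.
\end{proposition}

\begin{proof}
By continuity it suffices to consider a.e.\ $t$. Put $Y=b(K)-b(V)$, so that $0\le Y\le Z/a_H$. For $x>0$ put $\bar q=q(K)-q(V)=\gamma(c_H-c_L)\one_{(L(t),\ell]}$. Subtracting the equations \eqref{div} for $K$ and $V$ gives
\begin{equation}\label{Zeq}
Z_{xx}+Z_x+(\delta+s^*)Y_x+\delta Y-\bar q+b(V)_t=-d'\,b(V)_x .
\end{equation}
Since $Z=Z_x=0$ at $x=0$, it follows that
\begin{equation}\label{Zint}
Z_x+Z+(\delta+s^*)Y+\int_0^x\big(\delta Y-\bar q+b(V)_t\big)\,dy=d'\,\big(b(1)-b(V)\big).
\end{equation}
As $K$ is strictly decreasing on $[0,\ell]$ and $K'(\ell)<0$,
\[
\ell-L(t)\le C\big(K(L(t))-\gamma\big)=CZ(L(t),t).
\]
Hence $\int_0^x\bar q\le C\max_{[0,x]}Z$ for all $x>0$. Since $b(V)_t\ge0$, \eqref{Zint} yields $Z_x\le C(d'+\max_{[0,x]}Z)$. By Gronwall's lemma, $Z\le Cd'$ on $[0,X+1]$, and so $\ell-L\le Cd'$.

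Integrating \eqref{Zint} over $(X,X+1)$ now gives $\int_0^Xb(V)_t\,dx\le Cd'$. Then \eqref{Zint} gives $|Z_x|\le Cd'$ on $[0,X]$. Because $Y_x=K'/a(K)-V_x/a(V)$, we get $\|Y_x\|_{L^1(0,X)}\le Cd'$, and \eqref{Zeq} gives the bound on $Z_{xx}$.

Finally, for $x>\ell$,
\[
a_H(\partial_x+\mu)(\partial_x+\bar\mu)Z=-V_t-d'V_x\le d'K\le Cd'(1+x)e^{-\mu x}.
\]
Two integrations from $\ell$ give $Z\le Cd'(1+x)^3e^{-\mu x}$.
\end{proof}

\section{Asymptotic Convergence}

\subsection{The case $\delta>\sigma_H^2/2$}

\begin{theorem}\label{thmA}
Let $\delta>\sigma_H^2/2$, and let $(\lambda_0,\theta)$ be given by \eqref{rates}. There is $C_0>0$ such that, as $t\to\infty$,
\[
\kappa(t)-\kappa^*\sim C_0\,t^{-\theta}e^{-\lambda_0t},\qquad
\eta(t)-\eta^*\sim\frac{\Lambda(\ell)}{|K'(\ell)|}\,C_0\,t^{-\theta}e^{-\lambda_0t},
\]
and, uniformly in $x\in\R$,
\[
v(\kappa^*+x,t)=K(x)+C_0\,t^{-\theta}e^{-\lambda_0t}\big(\Lambda(x)+o(1)\big).
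\]
Here $\Lambda=c_L\psi/\omega^2>0$ on $(0,\infty)$ and $\Lambda=0$ on $(-\infty,0]$.
\end{theorem}

We use Delange's Tauberian theorem \cite[Th\'eor\`eme III]{D}, which reads as follows. Let $A\ge0$ be nondecreasing. Suppose that $\int_0^\infty e^{-zt}A(t)dt$ converges for $\re z>1$ and extends holomorphically to each point $z\neq1$ of the line $\re z=1$. Suppose that near $z=1$ it equals $g_1(z)(z-1)^{-\varrho}+g_2(z)$, where $\varrho>0$, $g_1$ and $g_2$ are holomorphic at $1$, and $g_1(1)\ne0$. Then $A(t)\sim g_1(1)e^tt^{\varrho-1}/\Gamma(\varrho)$.

Write $\hat f(\lambda)=\int_0^\infty e^{\lambda t}f(t)dt$.

\begin{lemma}\label{taub}
Let $f\ge0$ be bounded and nonincreasing, and let $n\in\{0,1\}$. Suppose that $\hat f$ converges for $\re\lambda<\lambda_0$ and extends holomorphically to each point $\lambda\neq\lambda_0$ of the line $\re\lambda=\lambda_0$. Suppose that near $\lambda_0$
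\[
\hat f^{(n)}(\lambda)=g_1(\lambda)(\lambda_0-\lambda)^{-\varrho}+g_2(\lambda),
\]
where $\varrho>0$, $g_1$ and $g_2$ are holomorphic at $\lambda_0$, and $g_1(\lambda_0)\ne0$. Then $f(t)\sim g_1(\lambda_0)\,t^{\varrho-1-n}e^{-\lambda_0t}/\Gamma(\varrho)$.
\end{lemma}

\begin{proof}
Delange's theorem applies to $A(t)=\int_0^ts^ne^{(\lambda_0+1)s}f(s)ds$, whose transform is $z^{-1}\hat f^{(n)}(\lambda_0+1-z)$. By monotonicity,
\[
\frac{A(t+\e)-A(t)}{\e(t+\e)^ne^{(\lambda_0+1)(t+\e)}}\le f(t)\le\frac{A(t)-A(t-\e)}{\e(t-\e)^ne^{(\lambda_0+1)(t-\e)}} .
\]
Let $t\to\infty$ and then $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Step 1: first bounds.}
By \eqref{below} and comparison, $v(\xi,t)\ge K(\xi-\kappa^*)$, so $\kappa\ge\kappa^*$. Thus $d=-\kappa$ is bounded and concave, and $d'\to0$. By Proposition \ref{control}, $v(\xi,t)\to K(\xi-\kappa(\infty))$. Since $v\le e^{-\xi}$, \eqref{below} forces $\kappa(\infty)=\kappa^*$. Put
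\[
h=\kappa-\kappa^*,\qquad j=\eta-\eta^*,\qquad w(x,t)=v(\kappa^*+x,t)-K(x).
\]
Then $h\downarrow0$, $0\le j\le h$, and $w=0$ for $x\le0$. From $V\le K$ and \eqref{below},
\begin{equation}\label{wb}
0\le w(x,t)\le C\min\{h(t)e^{-x},e^{-c_Hx}\}\qquad(x\ge0).
\end{equation}
For $x>\ell+j(0)$, $w$ solves a linear equation with constant coefficients and has positive initial values. Comparison with the principal Dirichlet mode of a bounded interval, together with \eqref{wb}, gives
\begin{equation}\label{hlow}
h(t)\ge ce^{-Ct}.
\end{equation}
Let $E(t)=h(t)h((t-1)_+)$, so that $E=o(h)$. For $t\ge1$, concavity gives $d'(t)\le h(t-1)$. Since $w(x,t)=K(x-h)-K(x)-Z(x-h,t)$, Proposition \ref{control} gives
\begin{equation}\label{wx}
|w_x(x,t)|\le Ch(t-1)\qquad\text{for bounded $x$ and }t\ge1 .
\end{equation}
Therefore
\begin{equation}\label{wl}
w(\ell,t)=-\int_\ell^{\ell+j}(K'+w_x)\,dx=|K'(\ell)|\,j(t)+O(E(t)).
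\end{equation}

\emph{Step 2: linearization.}
Let $B=b(K+w)-b(K)\ge0$. By \eqref{div},
\[
B_t=w_{xx}+w_x+\delta B_x+\delta B-c_L\one_{(0,h)}-\gamma(c_H-c_L)\one_{(\ell,\ell+j)}.
\]
Let $\varphi$ be continuous and piecewise $C^2$ on $[0,\infty)$, with $\varphi,\varphi',\varphi''=O(e^{c'x})$ for some $c'<c_H$. Put $I[\varphi](t)=\int_0^\infty B\varphi\,dx$. Since $w=w_x=0$ at $x=0$, integration by parts gives
\begin{equation}\label{test}
I[\varphi]'=\int_0^\infty B\,\mathcal A\varphi\,dx+\sum_{x>0}[\varphi']_x\,w(x,t)-\alpha\varphi(\ell)w(\ell,t)-c_L\varphi(0)h+Q[\varphi],
\end{equation}
where
\begin{multline*}
Q[\varphi]=\int_0^\infty(w-a_*B)(\varphi''-\varphi')\,dx-c_L\int_0^h(\varphi-\varphi(0))\,dx\\
+\alpha\varphi(\ell)w(\ell,t)-\gamma(c_H-c_L)\int_\ell^{\ell+j}\varphi\,dx .
\end{multline*}
The function $w-a_*B$ is $O(h)$ and is supported in $[\ell,\ell+j]$. With \eqref{wl}, this gives
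\[
|Q[\varphi](t)|\le CE(t)\sup_{[0,\ell+h(0)]}(|\varphi|+|\varphi'|+|\varphi''|).
\]
If $\varphi$ solves \eqref{adj}, then \eqref{test} becomes
\begin{equation}\label{test2}
\big(e^{\lambda t}I[\varphi]\big)'=e^{\lambda t}\big(-c_L\varphi(0)h+Q[\varphi]\big).
\end{equation}
This applies to $\psi$, and to $\varphi_k$ when $\re k>-(c_H-1)/2$.

\emph{Step 3: exponential decay.}
Take $\varphi=\varphi_k$ with real $k>k_0$. By Lemma \ref{spec}(i), $I[\varphi_k]\ge0$, and the right side of \eqref{test2} is at most $-ce^{\lambda t}h$ for large $t$. Hence $\hat h(\lambda)<\infty$ for all $\lambda<\lambda_0$. With \eqref{hlow}, the abscissa of convergence $\lambda_c$ of $\hat h$ satisfies $\lambda_0\le\lambda_c<\infty$. Since $h$ is monotone,
\begin{equation}\label{Eb}
h=O(e^{-\lambda t}),\qquad E=O(e^{-2\lambda t})\qquad\text{for every }\lambda<\lambda_c .
\end{equation}

\emph{Step 4: the leading coefficient does not vanish.}
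By \eqref{test2} and \eqref{Eb}, the limit
\[
I_\infty:=\lim_{t\to\infty}e^{\lambda_0t}I[\psi](t)=I[\psi](0)+\int_0^\infty e^{\lambda_0t}Q[\psi]\,dt
\]
exists and is nonnegative. Suppose that $I_\infty=0$. Then
\[
I[\psi](t)=-\int_t^\infty e^{\lambda_0(s-t)}Q[\psi](s)\,ds=O(e^{-2\lambda t})\qquad\text{for every }\lambda<\lambda_c .
\]
Fix $\lambda'\in(\lambda_c,2\lambda_c)$. Choose a smooth $\varphi\ge0$ with compact support in $[0,\ell)$, such that $\varphi(0)=1$ and $\mathcal A\varphi+\lambda'\varphi=0$ near $0$. Then $|\mathcal A\varphi+\lambda'\varphi|\le C\psi$, so \eqref{test} gives
\[
\big(e^{\lambda't}I[\varphi]\big)'\le e^{\lambda't}\big(CI[\psi]+CE-c_Lh\big).
\]
As $I[\varphi]\ge0$, integration yields $\hat h(\lambda')<\infty$. This contradicts $\lambda'>\lambda_c$. Hence $I_\infty>0$.

\emph{Step 5: the singularity of $\hat h$.}
Let $k=\sqrt{(\lambda_H-\lambda)/a_H}$, with the principal root. Integrate \eqref{test2} for $\re\lambda<0$ and continue analytically to $\re\lambda<\lambda_0$:
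\[
c_LD(k)\,\hat h(\lambda)=N(k):=I[\varphi_k](0)+\int_0^\infty e^{(\lambda_H-a_Hk^2)t}Q[\varphi_k]\,dt .
\]
By \eqref{Eb}, $N$ is holomorphic in $k$ where $\re k>-(c_H-1)/2$ and $\re\lambda<2\lambda_0$. This region contains $k_0$. By Lemma \ref{spec}(ii), $\hat h$ extends holomorphically to the points $\lambda\ne\lambda_0$ of the line $\re\lambda=\lambda_0$. At $\lambda_0$ we use Step 4, Lemma \ref{spec}(iii)--(iv), and the linearity of $I$ and $Q$ in $\varphi$.
\begin{itemize}
\item If $\gamma<\gamma_c$, then $N(k_0)>0$ and $k_0>0$ is a simple zero of $D$. So $\hat h$ has a simple pole at $\lambda_0$.
\item If $\gamma=\gamma_c$, then $N(0)>0$ and $0$ is a simple zero of $D$. So $\hat h=F(k)/k$, with $F$ holomorphic at $0$ and $F(0)\ne0$.
\item If $\gamma>\gamma_c$, then $D'(0)N(0)-D(0)N'(0)$ is a positive multiple of $I_\infty$, so $(N/D)'(0)\neq0$. Hence $\hat h'(\lambda)=-(2a_Hc_Lk)^{-1}(N/D)'(k)$ has the form $F(k)/k$, with $F$ holomorphic at $0$ and $F(0)\ne0$.
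\end{itemize}
In the last two cases we split $F$ into its even and odd parts. Lemma \ref{taub} then applies with $(n,\varrho)=(0,1)$, $(0,\frac12)$ and $(1,\frac12)$ respectively. It gives $h(t)\sim C_0t^{-\theta}e^{-\lambda_0t}$ with $C_0\neq0$, and $C_0>0$ because $h>0$.

\emph{Step 6: the profile.}
Fix $x_0>0$. Let $\varphi(\cdot\,;\lambda)$ solve \eqref{adj} on $(0,x_0)$ with $\varphi(x_0)=0$ and $\varphi'(x_0-)=-1$, and extend it by zero. It is entire in $\lambda$. By \eqref{test} and \eqref{Eb}, the function
\[
\hat w(x_0,\lambda)-c_L\varphi(0;\lambda)\hat h(\lambda)
\]
is holomorphic for $\re\lambda<2\lambda_0$. The Wronskian of $\varphi(\cdot\,;\lambda_0)$ and $\psi$ is a constant multiple of $\omega^2$, so $c_L\varphi(0;\lambda_0)=\Lambda(x_0)>0$. As $w(x_0,\cdot)$ is nonincreasing, Lemma \ref{taub} gives $w(x_0,t)/h(t)\to\Lambda(x_0)$.

We now know that $h(t-1)\le Ch(t)$. So by \eqref{wx} and \eqref{wb}, the functions $w(\cdot,t)/h(t)$ are equi-Lipschitz on bounded sets and are bounded by $Ce^{-x}$ for $x\ge0$. The convergence is therefore uniform. The formula for $\eta$ follows from \eqref{wl}.
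\end{proof}

\begin{remark}
The computations in \cite[Section 7]{DLB} use $\delta=0.03$, $\sigma_H=0.2$ and $\sigma_L=0.3$. For these values $\delta=\sigma_H\sigma_L/2$, so $\gamma_c=0$ and the rate is $t^{-3/2}e^{-t/800}$ for every $\gamma$. On the other hand, all three cases of \eqref{rates} occur within the range \eqref{old}, since $a_H<\sigma_H\sigma_L/2<a_L$.
\end{remark}

\subsection{The case $\delta\le\sigma_H^2/2$}

\begin{theorem}\label{thmB}
If $\delta=\sigma_H^2/2$, then, as $t\to\infty$,
\[
\kappa(t)=-\frac12\log(\pi\delta t)-(1-c_L)\ell-\frac12\sqrt{\frac{\pi}{\delta t}}+o(t^{-1/2}).
\]
If $\delta<\sigma_H^2/2$, there is $\kappa_\infty\in\R$ such that
\[
\kappa(t)=-\big(\sqrt{a_H}-\sqrt\delta\big)^2t-\frac32\sqrt{\frac{a_H}\delta}\,\log t+\kappa_\infty-\frac3\delta\sqrt{\frac{\pi a_H}t}+o(t^{-1/2}).
\]
In both cases $\eta(t)=\kappa(t)+\ell+O(1/t)$, and for large $t$
\[
\frac ct\le\sup_{x\in\R}\big|v(\kappa(t)+x,t)-K(x)\big|\le\frac Ct .
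\]
\end{theorem}

\begin{proof}
Here $\bar\mu=\mu$ and $\delta=a_H\mu^2$. In this proof, $\theta=\frac12$ if $\delta=a_H$ and $\theta=\frac32$ if $\delta<a_H$. We write $\tO(t^{-p})$ for $O(t^{-p}\log^Nt)$ with some fixed $N$, and we put $c_0=(4\pi a_H)^{-1/2}$.

\emph{Step 1: a heat equation with a sink.}
Let $W(y,t)=e^{\mu y}v(y+s^*t,t)$, $W_0=W(\cdot,0)$ and $g(t)=e^{-\mu d(t)}$. The function $W$ is bounded on each strip, and \eqref{nondiv} becomes
\begin{equation}\label{heat}
W_t=a_HW_{yy}-\phi,\qquad \phi(y,t)=g(t)\,\Phi(y+d(t),t),
\end{equation}
where
\[
\Phi(x,t)=e^{\mu x}\Big(\delta\one_{\{x<0\}}-(a_L-a_H)(V_{xx}+V_x)\one_{\{0<x<L(t)\}}\Big)\ge0 .
\]
Since $V+V_x$ is nonincreasing with values in $[0,1]$, we have $\int(1+|x|)^3\Phi\,dx\le C$ for a.e.\ $t>0$. Moreover $\Phi$ is bounded for $t\ge1$.

Let $\Phi_*$ be the same expression with $K$ and $\ell$ in place of $V$ and $L$. Then $\Phi_*=a_H(e^{\mu x}K)''$, so by \eqref{tail}
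\[
m_0:=\int\Phi_*\,dx=a_He^{\mu\ell}P(\ell)>0 .
\]
Put $m_1=\int x\Phi_*\,dx$. The difference $\Phi-\Phi_*$ is supported in $[0,\ell]$, and Proposition \ref{control} gives
\begin{equation}\label{Phi}
\|\Phi(\cdot,t)-\Phi_*\|_{L^1}\le Cd'(t)\qquad\text{for a.e. }t\ge1 .
\end{equation}

For $y>\ell$ we have $\phi=0$. Comparison with the Dirichlet problem on this half-line gives $W(\ell+1,t)\ge ct^{-3/2}$ for $t\ge1$. On the other hand,
\begin{equation}\label{Wup}
W(y,t)\le g(t)\,e^{\mu(y+d(t))}K(y+d(t)),
\end{equation}
so $W(\ell+1,t)\le C(1+d)e^{-\mu d}$. These bounds and concavity give
\begin{equation}\label{dlog}
d(t)=O(\log t),\qquad d'(t)\le d(t)/t=\tO(t^{-1}).
\end{equation}

\emph{Step 2: an exact equation for $g$.}
Let $G(z,\tau)=c_0\tau^{-1/2}e^{-z^2/(4a_H\tau)}$ and $H=-2a_HG_z=zG/\tau$. We have
\[
\int_0^\infty H(z,\tau)\,d\tau=\operatorname{sgn}z,\qquad \|H(\cdot,\tau)\|_{L^1}\le C\tau^{-1/2},\qquad \|H(\cdot,\tau)\|_{L^\infty}\le C\tau^{-1}.
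\]
The remainder $H_1=H-c_0z\tau^{-3/2}$ satisfies
\begin{equation}\label{H1}
|H_1|+|\partial_zH_1|\le C(1+|z|)^3\tau^{-3/2}(1+\tau)^{-1}.
\end{equation}
Differentiate Duhamel's formula for \eqref{heat} in $y$, and evaluate at $y=-d(t)$, where $W_y=\mu g(t)$. For $t\ge2$ this gives
\begin{equation}\label{volterra}
2a_H\mu\,g(t)+\int_0^t\!\!\int H(y+d(t),t-s)\,\phi(y,s)\,dy\,ds=R(t),
\end{equation}
where $R(t)=\int H(y+d(t),t)W_0(y)\,dy$.

If $\delta=a_H$, then $W_0'=e^y\one_{\{y<0\}}$, and integration by parts gives
\begin{equation}\label{R1}
R(t)=2a_Hc_0\,t^{-1/2}+\tO(t^{-3/2}).
\end{equation}
If $\delta<a_H$, then $W_0$ decays exponentially at both ends, and \eqref{H1} gives
\begin{equation}\label{R2}
R(t)=c_0t^{-3/2}\int(y+d(t))W_0\,dy+\tO(t^{-5/2}).
\end{equation}
The integrand in \eqref{volterra} is negative only for $y<-d(t)$. There $\phi(y,s)=\delta e^{\mu y}$ for all $s\le t$, so this region contributes at least $-\delta g(t)/\mu=-a_H\mu g(t)$. Hence $a_H\mu g\le R$, and
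\begin{equation}\label{gup}
g(t)=\tO(t^{-\theta}).
\end{equation}

\emph{Step 3: moments, when $\delta<a_H$.}
By \eqref{gup}, $\int(1+|y|)\phi(y,s)\,dy$ is integrable over $s>0$. So $\int W\,dy$ and $\int yW\,dy$ have finite limits as $t\to\infty$. Call the second limit $M$. By \eqref{Wup} and \eqref{dlog}--\eqref{gup}, $\int_{-\infty}^X(1+|y|)W\,dy\to0$ for every $X>0$. Hence $X\lim\int W\,dy\le M$ for every $X>0$, that is, $\int W\,dy\to0$.

It follows that $M=\lim\int(y-\ell)_+W\,dy$. This last integral has time derivative $a_HW(\ell,t)>0$, so $M>0$. Integrating \eqref{heat} against affine functions, we conclude that
\begin{equation}\label{mom}
\int(y+d(t))W_0\,dy=M+\int_0^\infty\!\!\int(y+d(t))\phi(y,s)\,dy\,ds .
\end{equation}

\emph{Step 4: expansion of \eqref{volterra}.}
Fix a large $t$. Write $\tau=t-s$ and $\Delta=d(t)-d(s)$, and put
\[
\Pi(s)=\int(y+d(t))\phi(y,s)\,dy=g(s)\int(x+\Delta)\Phi(x,s)\,dx,\qquad \Pi_*(s)=g(s)(m_1+m_0\Delta).
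\]
By \eqref{Phi}, \eqref{dlog} and \eqref{gup}, there is $N$ such that, for a.e.\ $s>0$,
\begin{equation}\label{Pi}
|\Pi_*(s)|+(1+s)|\Pi(s)-\Pi_*(s)|\le C(1+s)^{-\theta}\log^N(s+t).
\end{equation}
For $t/2\le s\le t$ we also have
\begin{equation}\label{lip}
\Delta=\tau\,\tO(t^{-1}),\qquad 0\le g(s)-g(t)\le\mu\Delta g(s)=\tau\,\tO(t^{-\theta-1}).
\end{equation}
By \eqref{H1} and \eqref{gup}, the part $s<t/2$ of the double integral in \eqref{volterra} equals
\[
c_0\int_0^{t/2}\tau^{-3/2}\Pi(s)\,ds+\tO(t^{-\theta-1}).
\]
In the part $s>t/2$ we may replace $\Phi$ by $\Phi_*$. By \eqref{Phi} and the two norm bounds on $H$, the error is at most
\[
\tO(t^{-\theta})\int_0^{t/2}\min\{\tau^{-1/2},(t\tau)^{-1}\}\,d\tau=\tO(t^{-\theta-1}).
\]
What remains is $\int_{t/2}^t\int g(s)H(x+\Delta,\tau)\Phi_*(x)\,dx\,ds$. We add and subtract $g(t)H(x,\tau)$ in the integrand. Since $\int\operatorname{sgn}(x)\Phi_*\,dx=m_0-2a_H\mu$,
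\[
g(t)\int_0^{t/2}\!\!\int H(x,\tau)\Phi_*\,dx\,d\tau=g(t)\Big(m_0-2a_H\mu-2c_0m_1(t/2)^{-1/2}+O(t^{-3/2})\Big).
\]
By \eqref{H1} and \eqref{lip},
\begin{multline*}
\int_{t/2}^t\!\int\big(g(s)H(x+\Delta,\tau)-g(t)H(x,\tau)\big)\Phi_*\,dx\,ds\\
=c_0\int_{t/2}^t\frac{\Pi_*(s)-\Pi_*(t)}{\tau^{3/2}}\,ds+\tO(t^{-\theta-1})\int_0^\infty\frac{d\tau}{\tau^{1/2}(1+\tau)} .
\end{multline*}

Insert these expressions in \eqref{volterra}, together with \eqref{R1}, or with \eqref{R2} and \eqref{mom}. If $\theta=\frac12$, then $\Pi$ occurs only on $(0,t/2)$, with weight $O(t^{-3/2})$. If $\theta=\frac32$, it occurs with weight $\tau^{-3/2}-t^{-3/2}=O(st^{-5/2})$ on $(0,t/2)$, and with weight $-t^{-3/2}$ on $(t/2,\infty)$. In both cases \eqref{Pi} allows us to replace $\Pi$ by $\Pi_*$ at a cost $\tO(t^{-\theta-1})$. Recalling that $\Pi_*(t)=m_1g(t)$ and substituting $s=tu$, we obtain
\begin{equation}\label{main}
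m_0\,g(t)+c_0t^{-1/2}\,\mathcal J\big[\Pi_*(t\,\cdot)\big]=R_0\,t^{-\theta}+\tO(t^{-\theta-1}).
\end{equation}
Here $R_0=2a_Hc_0$ if $\theta=\frac12$, $R_0=c_0M$ if $\theta=\frac32$, and
\[
\mathcal J[f]=\int_0^\infty\Big(\frac{f(u)-f(1)}{(1-u)^{3/2}}\one_{\{u<1\}}-\big(\theta-\tfrac12\big)f(u)\Big)du-2f(1).
\]

\emph{Step 5: the position.}
Near $u=0$ the weight of $f(u)$ in $\mathcal J$ is $O(u^{\theta-1/2})$. So \eqref{Pi} and \eqref{lip} give $\mathcal J[\Pi_*(t\,\cdot)]=\tO(t^{-\theta})$, and \eqref{main} shows that $g(t)\sim(R_0/m_0)t^{-\theta}$. Thus $d(t)-\frac\theta\mu\log t$ converges. By concavity,
\begin{equation}\label{dprime}
t\,d'(t)\to\theta/\mu .
\end{equation}
It follows that, for each $u>0$,
\[
\frac{\Pi_*(tu)}{g(t)}\longrightarrow u^{-\theta}\Big(m_1+\frac{m_0\theta}\mu\log\frac1u\Big).
\]
These functions are bounded by $Cu^{-\theta}(1+|\log u|)$ and are uniformly Lipschitz on $[\frac12,1]$. So we may pass to the limit in $\mathcal J$ by dominated convergence.

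By analytic continuation of Euler's beta integral,
\[
\mathcal J[u^{-\vartheta}]=J(\vartheta):=\frac{\Gamma(1-\vartheta)\Gamma(-\frac12)}{\Gamma(\frac12-\vartheta)}\qquad\big(|\vartheta-\theta|<\tfrac12\big),
\]
and hence $\mathcal J[u^{-\theta}\log\frac1u]=J'(\theta)$. We have $J(\frac12)=J(\frac32)=0$, $J'(\frac12)=2\pi$ and $J'(\frac32)=4\pi$. Therefore \eqref{main} reads
\[
m_0\,g(t)\Big(1+\frac{c_0\theta J'(\theta)}{\mu\sqrt t}+o(t^{-1/2})\Big)=R_0\,t^{-\theta}.
\]
Since $\kappa=s^*t+\mu^{-1}\log g$,
\[
\kappa(t)=s^*t-\frac\theta\mu\log t+\frac1\mu\log\frac{R_0}{m_0}-\frac{c_0\theta J'(\theta)}{\mu^2\sqrt t}+o(t^{-1/2}).
\]
For $\delta=a_H$, \eqref{explicit} gives $m_0=a_He^{(1-c_L)\ell}$. Both expansions follow.

\emph{Step 6: the profile.}
The upper bound on $Z=K-V$ and the estimate on $\eta$ follow from Proposition \ref{control} and \eqref{dprime}. For the lower bound, note that
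\[
\int_t^{2t}\!\!\int_0^1\partial_sb(V(x,s))\,dx\,ds\le C\|Z(\cdot,t)\|_\infty\le C/t .
\]
So there is $t'\in(t,2t)$ at which \eqref{Zint} holds and $\int_0^1b(V)_t\,dx\le Ct^{-2}$. Integrate \eqref{Zint} over $(0,1)$ at time $t'$, using $b(V)\le b(K)$:
\[
d'(t')\int_0^1\big(b(1)-b(K)\big)dx\le C\|Z(\cdot,t')\|_\infty+Ct^{-2}.
\]
By \eqref{dprime} and the monotonicity of $Z$ in time, $\|Z(\cdot,t)\|_\infty\ge\|Z(\cdot,t')\|_\infty\ge c/t$ for large $t$.
\end{proof}

\begin{remark}
The constants $C_0$ and $\kappa_\infty$ are given by convergent integrals along the solution, and we do not have closed forms for them. The proofs above do not use the $C^\infty$ regularity of the free boundaries, which is proved in \cite{DLB} under \eqref{old}, and we do not address it for other values of $\delta$.
\end{remark}

\end{document}
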